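\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\def\eq#1{{\rm(\ref{#1})}}
\def\d{{\rm d}}
\def\R{\mathbb{R}}
\def\w{\wedge}
\def\OO{\mathcal{O}}
\def\inn{{\rm in}}
\def\out{{\rm out}}
\DeclareMathOperator\GG{G}
\DeclareMathOperator\dist{dist}

\begin{document}

\title{Desingularization of Coassociative 4-folds with Conical Singularities: a Short Proof via Primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Lotay's theorem that a conical singularity of a coassociative 4-fold can be smoothed by gluing in an asymptotically conical coassociative 4-fold of rate $\lambda<-\frac12$, provided the two satisfy a matching condition. We measure the error of the gluing by the $L^2$ norm of a primitive. The linearised equation is then solved by an orthogonal projection, with a bound independent of the gluing parameter. No approximate kernel, weighted Fredholm theory or computation of Betti numbers is needed.
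\end{abstract}

\section{Introduction}

Coassociative 4-folds, introduced by Harvey and Lawson \cite{HL}, are the 4-dimensional submanifolds on which the 3-form of a $\GG_2$ structure vanishes. When this form is closed, the compact ones move in smooth moduli spaces by work of McLean \cite{McLean}, and one would like to know which singular 4-folds occur as their limits. For isolated conical singularities the question can be approached by gluing, as Joyce did for special Lagrangians \cite{JoyceCS3,JoyceCS4}. Lotay treated an unobstructed coassociative case in \cite{Lotay1}, and then allowed topological and analytic obstructions in \cite{Lotay2}.

Related later results include the desingularization theorems of Bera \cite{Bera} for associative submanifolds and of Englebert \cite{Englebert} for Cayley submanifolds, the latter assuming that both pieces are unobstructed. Gutwein \cite{Gutwein} gives a perturbation theorem for coassociative submanifolds in generalised Kummer constructions. The purpose of this article is to give a simpler proof of the main theorem of \cite{Lotay2}, under the same hypotheses.

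\medskip

Let $(M,\varphi)$ be a 7-manifold with a closed $\GG_2$ structure. Let $N\subseteq M$ be a compact coassociative 4-fold with one conical singularity $z$, with cone $C$ and link $\Sigma$, and put $\hat N=N\setminus\{z\}$. Let $A\subseteq\R^7$ be a coassociative 4-fold which is asymptotic to $C$ with rate $\lambda<-\frac12$. The terms of rate at least $-2$ in the expansion of $A$ at infinity are closed self-dual 2-forms on $C$. The \emph{matching condition} (Definition \ref{matchdfn}) asks that each be the leading term at $z$ of a closed self-dual 2-form on $\hat N$.

\begin{thm}[{Lotay \cite[Theorem 1.2]{Lotay2}}]\label{mainthm}
Suppose that $A$ and $N$ satisfy the matching condition. Then for some $\tau>0$ and every $t\in(0,\tau)$ there is a smooth, compact, embedded coassociative 4-fold $N(t)\subseteq M$, with $N(t)\to N$ as currents when $t\to0$.

The 4-fold $N(t)$ is a gluing of $tA$ and $N$ in the following sense. It is diffeomorphic to the union of $A$ and $\hat N$ along their ends. As $t\to0$ it converges to $\hat N$ locally in $C^1$ away from $z$, and in coordinates centred at $z$ its dilation $t^{-1}N(t)$ converges to $A$ locally in $C^1$.
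\end{thm}

After forming an approximate solution $X_t$, one must invert $\d$ on self-dual 2-forms on $X_t$ with control as $t\to0$. In \cite{Lotay2} this is done by building an approximate kernel from the Fredholm theory \cite{LM} of $A$ and $\hat N$, checking its dimension against a computation of $b^2_+(X_t)$, and running a compactness argument. The resulting bound blows up with $t^{-1}$ when $b^1(\Sigma)\neq0$.

We replace all of this by the following observation. If $\beta$ is a 2-form on a closed oriented Riemannian 4-manifold and $\beta_1$ is its component orthogonal to the closed forms, then $\alpha=\beta_1+*\beta_1$ is self-dual and
\[
\d\alpha=\d\beta,\qquad \|\alpha\|_{L^2}\leq 2\|\beta\|_{L^2},
\]
whatever the metric. So small eigenvalues do not matter if every 3-form in the problem comes with a small primitive. Cartan's formula supplies one for the nonlinear term. For the initial error $\varphi|_{X_t}$ we write down a primitive with $L^2$ norm $o(t^3)$, which is what the contraction argument requires.

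Several ingredients come from earlier work. The matching condition, and the idea of moving $N$ by the matching forms before gluing, are from \cite{Lotay2}. The adapted metric of $\S$\ref{sdsec} is from \cite[Proposition 2.9]{Lotay1}. The formula for $\alpha$ is standard, and appears without the estimate in \cite[Proposition 2.10]{Lotay1}. Avoiding small eigenvalues by means of an $L^2$-small potential for the error is an idea from Joyce's existence theorem for $\GG_2$ metrics \cite[$\S$11.6]{JoyceBook}. The use of conformal invariance on a neck is familiar from instanton gluing \cite[Chapter 7]{DK}, and patching primitives with estimates from \cite{McGowan}. Our contribution is to run the coassociative problem on primitives, through Proposition \ref{primprop} and Theorem \ref{pertthm}. No result of \cite{Lotay1,Lotay2} is assumed. We do not discuss the statements in \cite{Lotay2} about stability and moduli spaces.

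\medskip

The article is arranged in three further sections.
\begin{itemize}
\item $\S$2 fixes notation and describes the nonlinear term in the coassociative equation.
\item $\S$3 states the matching condition, and constructs $X_t$ and the primitive of $\varphi|_{X_t}$.
\item $\S$4 proves a general perturbation theorem and deduces Theorem \ref{mainthm}.
\end{itemize}

\section{Foundations}

\subsection{Basic definitions}

Throughout, $\varphi$ is a closed 3-form on $M$ which is pointwise equivalent to the standard $\GG_2$ form $\varphi_0$ on $\R^7$, and $g$ is its metric. A 4-plane or 4-fold is \emph{coassociative} if $\varphi$ vanishes on it, and it is then oriented by $*\varphi$. The letter $c$ denotes positive constants independent of $t$.

Let $C\cong(0,\infty)\times\Sigma$ be a coassociative cone in $\R^7$, with compact and possibly disconnected link $\Sigma$. We write $\iota(r,\sigma)=r\sigma$ for its inclusion, $g_C$ for its metric and $\delta_t$ for dilation by $t$. A form or $\R^7$-valued function $T$ has \emph{rate} $\upsilon$ at an end of $C$ if $|\nabla^jT|_{g_C}=O(r^{\upsilon-j})$ there for all $j\geq0$. Our data are the following.

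\begin{itemize}
\item A chart identifying a neighbourhood of $z\in M$ with a ball $V\subseteq\R^7$ about $0$, such that $z=0$ and $\varphi|_0=\varphi_0$.
\item A compact set $N\ni z$ such that $\hat N$ is an embedded coassociative 4-fold. Outside a compact set, $\hat N$ is parametrised by $\Phi_N:(0,\epsilon)\times\Sigma\to V$, where $\Phi_N-\iota$ has rate $\mu>1$ as $r\to0$.
\item An embedded coassociative 4-fold $A\subseteq\R^7$. Outside a compact set, $A$ is parametrised by $\Phi_A:(R,\infty)\times\Sigma\to\R^7$, where $\Phi_A-\iota$ has rate $\lambda<-\frac12$ as $r\to\infty$. As in \cite{Lotay2}, $\Phi_A-\iota$ is taken normal to $C$.
\end{itemize}
After shrinking the ends, extend $r$ to smooth positive functions $\rho_N$ on $\hat N$ and $\rho_A$ on $A$, with $\rho_N\geq\epsilon$ and $\rho_A\leq R$ off the ends.

The radial Poincar\'e lemma gives a 2-form $\eta$ on $V$ such that
\begin{equation}\label{etaeq}
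\d\eta=\varphi,\qquad \eta=\eta_0+O(|x|^2),\qquad\text{where }\eta_0=\tfrac13\,x\lrcorner\varphi_0,\quad\d\eta_0=\varphi_0 .
\end{equation}

We use two standard facts about elliptic systems \cite[Chapter 6]{Morrey}. Here $B$ is the unit ball in $\R^4$, with a smooth metric.
\begin{itemize}
\item[(E1)] If $\omega\in L^2(B)$ is a form with $(\d+\d^*)\omega\in C^{k,1/2}(B)$ weakly, then
\[
\|\omega\|_{C^{k+1,1/2}(\frac12B)}\leq c\big(\|(\d+\d^*)\omega\|_{C^{k,1/2}(B)}+\|\omega\|_{L^2(B)}\big),
\]
where $c$ depends only on $k$ and on bounds for the metric, its inverse and its derivatives.
\item[(E2)] A $C^{1,1/2}$ solution of a smooth nonlinear first order system is smooth if the linearisation at that solution is elliptic.
\end{itemize}

\subsection{Self-dual 2-forms and scale-invariant norms}\label{sdsec}

For an oriented 4-plane $W\subseteq T_pM$, define $\jmath:W^\perp\to\Lambda^2W^*$ by $\jmath(v)=(v\lrcorner\varphi)|_W$. If $W$ is coassociative, $\jmath$ is an isomorphism onto $\Lambda^2_+W^*$ \cite[Proposition 4.2]{McLean}. So if $W$ is within a small fixed angle of a coassociative plane, $\jmath$ is injective and the wedge product is positive definite on its image. We call such planes \emph{admissible}.

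A positive 3-plane in $\Lambda^2W^*$ is the space of self-dual forms of a unique conformal structure, which depends smoothly on it \cite[$\S$1.1.5]{DK}. An admissible plane therefore has a unique metric $\tilde g$ with the volume form of $g|_W$ for which $\jmath$ is an isomorphism onto $\Lambda^2_+W^*$. This \emph{adapted metric} depends smoothly on $W$, and equals $g|_W$ if $W$ is coassociative.

\begin{dfn}\label{unifdfn}
Fix a compact subset of $M$ and a finite cover of it by coordinate balls, each relatively compact in a larger chart. Consider triples $(X,f,\rho)$, where $f$ is an immersion of an oriented 4-manifold $X$ into this subset with admissible tangent planes, and $\rho:X\to(0,\infty)$ is smooth. A family of triples is \emph{uniform} if $\rho$ is bounded above and each $x\in X$ is the centre of a chart $B$, mapped by $f$ into one of the coordinate balls, on which
\[
\frac{f-f(x)}{\rho(x)}\qquad\text{and}\qquad\log\frac{\rho}{\rho(x)}
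\]
are bounded in every $C^k$, and the first map has differential bounded below. All bounds must be independent of $x$ and of the triple.
\end{dfn}

For example, $\hat N$ with $\rho_N$ is uniform: use dilates of finitely many charts of $C$ on the end, and finitely many charts elsewhere.

\emph{From now on, all norms on $X$ are taken in the metric $h=\rho^{-2}\tilde g$.} In the charts of Definition \ref{unifdfn}, $h$ and its inverse are uniformly bounded in every $C^k$. Hence H\"older norms may be computed in these charts, or in their concentric halves, up to uniform constants, and (E1) holds in them uniformly. The metrics $h$ and $\tilde g$ have the same self-dual 2-forms.

We write $T=\OO(w)$ if $|\nabla^jT|_h\leq c_jw$ pointwise for all $j\geq0$, with $c_j$ independent of $t$. On $C$ we use the cylindrical metric $h=r^{-2}g_C$. Thus a $p$-form has rate $\upsilon$ exactly when it is $\OO(r^{\upsilon+p})$.

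\subsection{The nonlinear term}

Let $\exp$ be the exponential map of an auxiliary metric on $M$ which is Euclidean near $z$. For a small self-dual 2-form $\alpha$ on $X$, put
\[
f_\alpha=\exp_f(\jmath^{-1}\alpha),\qquad
K\omega=\int_0^1f_{\theta\alpha}^*\big(\partial_\theta f_{\theta\alpha}\lrcorner\,\omega\big)\,\d\theta,\qquad
q(\alpha)=K\varphi-\alpha .
\]
Cartan's formula gives
\begin{equation}\label{cartaneq}
f_\alpha^*\omega-f^*\omega=\d K\omega+K\d\omega
\end{equation}
for any form $\omega$. Since $\varphi$ is closed,
\begin{equation}\label{expandeq}
f_\alpha^*\varphi=f^*\varphi+\d\alpha+\d q(\alpha).
\end{equation}
By approximation, \eq{expandeq} also holds weakly when $\alpha$ is only $C^1$.

\begin{lem}\label{qlem}
For a uniform family there are $\epsilon_1,c>0$ with the following properties.
\begin{itemize}
\item[{\rm(a)}] If $\alpha=\OO(\rho^3w)$ and $\sup w$ is sufficiently small, then $q(\alpha)=\OO(\rho^3w^2)$.
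\item[{\rm(b)}] Write $\|\cdot\|$ for the $C^{1,1/2}$ norm. If $(\|\alpha\|+\|\alpha'\|)\sup\rho^{-3}\leq\epsilon_1$, then
\begin{align*}
|q(\alpha)-q(\alpha')|&\leq c\,\rho^{-3}\,(\|\alpha\|+\|\alpha'\|)\,\|\alpha-\alpha'\|\quad\text{pointwise},\\
\|\d q(\alpha)-\d q(\alpha')\|_{C^{0,1/2}}&\leq c\,(\sup\rho^{-3})\,(\|\alpha\|+\|\alpha'\|)\,\|\alpha-\alpha'\|.
\end{align*}
\end{itemize}
\end{lem}

\begin{proof}
Work in the chart centred at $x$, with coordinate $y\in B$ and a uniformly bounded orthonormal frame of $\Lambda^2_+$. Dilate the ambient coordinates about $f(x)$ by $\rho(x)^{-1}$, and divide $\varphi$ and $\alpha$ by $\rho(x)^3$. Then $f$, $\varphi$, $\jmath^{-1}$ and $\exp$ are uniformly bounded in every $C^k$.

Let $p=\rho(x)^{-3}(\alpha,\partial\alpha)$. Both $q(\alpha)$ and $\d q(\alpha)=f_\alpha^*\varphi-f^*\varphi-\d\alpha$ involve only first derivatives of $\alpha$. So for small $p$ each has the form
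\begin{equation}\label{Geq}
\rho(x)^3\,G\big(y,p(y)\big),
\end{equation}
where $G$ is smooth with uniformly bounded derivatives of every order. The part of $K\varphi$ linear in $\alpha$ is $f^*(\jmath^{-1}\alpha\lrcorner\varphi)=\alpha$. Thus $q$, and with it $\d q$, vanishes to second order at $\alpha=0$. In both cases, then, $G(y,0)=0$ and $\partial_pG(y,0)=0$. Now (a) follows from the chain rule, and (b) from
\[
G(y,p)-G(y,p')=\int_0^1\partial_pG\big(y,p'+\theta(p-p')\big)\,\d\theta\cdot(p-p').\qedhere
\]
\end{proof}

\section{Desingularization: geometry}

\subsection{The matching condition}

Let $\alpha_A=\jmath(\Phi_A-\iota)$, a self-dual 2-form of rate $\lambda$ on $(R,\infty)\times\Sigma\subseteq C$. The matching condition refers to its leading terms, so we first show that these exist. A 2-form $\alpha$ on $C$ is \emph{homogeneous of rate $\upsilon$} if $\delta_t^*\alpha=t^{\upsilon+2}\alpha$ for all $t>0$.

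\begin{lem}\label{asymlem}
There is a unique finite, possibly empty, set of nonzero homogeneous closed self-dual 2-forms $\alpha_A^i$ on $C$, with distinct rates $\lambda_i\in[-2,\lambda]$, such that $\alpha_A-\sum_i\alpha_A^i$ has rate $-2-\kappa$ for some $\kappa>0$.
\end{lem}

\begin{proof}
Uniqueness holds because a nonzero sum of homogeneous forms of rates at least $-2$ cannot have rate less than $-2$ at infinity.

The form $\Phi_A^*\varphi_0=0$ is a cubic polynomial in $\d(\Phi_A-\iota)$, with no constant term and with linear term $\d\alpha_A$. Hence $\d\alpha_A=\OO(r^{2\lambda+1})$. Put $u=\log r$ and write $\alpha_A=\d u\w a+*_\Sigma a$, where $a(u)$ is a 1-form on $\Sigma$. With $L=*_\Sigma\d_\Sigma$,
\begin{equation}\label{cyleq}
\d\alpha_A=\d u\w *_\Sigma(\dot a-La)+\d_\Sigma{*_\Sigma a}.
\end{equation}
On coclosed 1-forms, $L$ is self-adjoint and its square is the Laplacian, so its spectrum there is discrete. Choose $0<\kappa<-1-2\lambda$ so that $L$ has no eigenvalue in $[-\kappa,0)$.

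Split $a=a_0+a_1$ with $a_0$ exact and $a_1$ coclosed, and let $b=\dot a_1-La_1$, which is the coclosed part of $\dot a-La$. By \eq{cyleq} and the Poincar\'e inequality on $\Sigma$, both $a_0$ and $b$ are $O(e^{-\kappa u})$ in $L^2(\Sigma)$. Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $L$ for $[0,\infty)$ and $(-\infty,0)$, and fix $u_0>\log R$. Then
\[
a_2(u)=e^{(u-u_0)L}\Pi_-a_1(u_0)+\int_{u_0}^ue^{(u-u')L}\Pi_-b(u')\,\d u'-\int_u^\infty e^{(u-u')L}\Pi_+b(u')\,\d u'
\]
is $O(e^{-\kappa u})$ in $L^2(\Sigma)$ and solves $\dot a_2-La_2=b$.

The component of $a_1-a_2$ in the $\nu$-eigenspace of $L$ is therefore $e^{\nu u}$ times a fixed eigenform. For $\nu<0$ it vanishes, as it does at $u_0$. For $\nu\geq0$ it vanishes unless $\nu\leq\lambda+2$, because $a=O(e^{(\lambda+2)u})$. By \eq{cyleq}, each of the finitely many remaining components defines a homogeneous closed self-dual form $\alpha_A^i$ of rate $\nu-2\in[-2,\lambda]$.

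The remainder $\alpha'=\alpha_A-\sum_i\alpha_A^i$ corresponds to $a_0+a_2$, so it is $O(e^{-\kappa u})$ in $L^2(\Sigma)$. Also $\d\alpha'=\OO(r^{-\kappa})$ and $\d^*\alpha'=-{*\d\alpha'}$. So $\alpha'=\OO(r^{-\kappa})$ by (E1).
\end{proof}

\begin{dfn}\label{matchdfn}
The \emph{matching condition} holds if there are $\delta_0>0$ and closed self-dual 2-forms $\alpha_N^i$ on $\hat N$ such that $\Phi_N^*\alpha_N^i-\alpha_A^i$ has rate $\lambda_i+\delta_0$ as $r\to0$, for each $i$.
\end{dfn}

By the uniqueness in Lemma \ref{asymlem}, this is the condition of \cite[$\S$3.1]{Lotay2}. (Using another dilation-equivariant tubular neighbourhood of $C$ compatible with $\jmath$ changes $\alpha_A$ only at rate $2\lambda-1<-2$.) We assume it from now on, and decrease $\kappa$ so that
\[
0<\kappa\leq\min\{1,\ \mu-1,\ \delta_0,\ -1-2\lambda\}.
\]

\subsection{Construction}

Let $t>0$ be small. We glue at the radius $s=t^{(3+\kappa)/(3+2\kappa)}$. As $t\to0$ we have $s\to0$ and $t/s\to0$, and
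\begin{equation}\label{seq}
s^{3+\kappa}=t^3(t/s)^\kappa=o(t^3).
\end{equation}

The \emph{inner piece} is $\{t\rho_A\leq3s\}\subseteq A$, with $\rho=t\rho_A$ and the map $f_\inn(x)=tx\in V$. We parametrise its end by $\Phi_A\circ\delta_{1/t}$, so that $\rho=r$ and $f_\inn=t\,\Phi_A\circ\delta_{1/t}$ there.

The \emph{outer piece} is $\{\rho_N\geq s\}\subseteq\hat N$, with $\rho=\rho_N$ and its end parametrised by $\Phi_N$. It carries the closed self-dual form
\begin{equation}\label{gammaeq}
\gamma_t=\sum_it^{1-\lambda_i}\alpha_N^i=\OO\big(\rho^3(t/\rho)^{1-\lambda}\big),
\end{equation}
where the estimate uses $\alpha_N^i=\OO(\rho^{\lambda_i+2})$, $\lambda_i\leq\lambda$ and $t\leq\rho$. Let $f_\out=\exp(\jmath^{-1}\gamma_t)$ be the corresponding displacement of the inclusion of $\hat N$.

Both pieces contain the \emph{neck} $[s,3s]\times\Sigma$. Identifying the two copies gives a closed oriented 4-manifold $X_t$ with a function $\rho$.

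\begin{lem}\label{necklem}
On the neck, $f_\out-f_\inn=\OO(s^{1+\kappa})$.
\end{lem}

\begin{proof}
Let $v_i=\jmath^{-1}\alpha_A^i$, a normal field on $C$ which is homogeneous of degree $\lambda_i$. Lemma \ref{asymlem} gives
\[
f_\inn=\iota+\sum_it^{1-\lambda_i}v_i+\OO(t^{3+\kappa}r^{-2-\kappa}).
\]
The map $\jmath^{-1}$ depends smoothly on the base point and the tangent plane, and $\Phi_N=\iota+\OO(r^{1+\kappa})$. So the matching condition gives $\jmath^{-1}\alpha_N^i=v_i+\OO(r^{\lambda_i+\kappa})$ on the end of $\hat N$. Since $\exp$ is affine near $z$, and $t^{1-\lambda_i}r^{\lambda_i}\leq r$ for $r\geq t$,
\[
f_\out=\iota+\sum_it^{1-\lambda_i}v_i+\OO(r^{1+\kappa}).
\]
By \eq{seq}, both errors are $\OO(s^{1+\kappa})$ on the neck.
\end{proof}

Fix a smooth $\psi:\R\to[0,1]$ which is $0$ on $(-\infty,\frac54]$ and $1$ on $[\frac74,\infty)$. Define $f:X_t\to M$ to be $f_\inn$ where $\rho\leq s$, to be $f_\out$ where $\rho\geq2s$, and to be
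\[
f=f_\inn+\psi(r/s)\,(f_\out-f_\inn)
\]
on the neck.

By Lemma \ref{necklem} and \eq{gammaeq}, $f$ differs by $o(\rho)$, in every $C^k$, from the inclusion of $tA$ on the inner piece and from that of $\hat N$ on the outer piece. Also $\varphi-\varphi_0=O(s)$ along the inner piece. So for small $t$ the tangent planes of $f$ are admissible, and the triples $(X_t,f,\rho)$ form a uniform family. As charts we take dilates of finitely many charts of $C$, together with finitely many charts on the compact parts of $A$ and $\hat N$. In these charts $h$ is uniformly equivalent, with all derivatives, to the corresponding metrics on $C$, $A$ and $\hat N$, so $\OO$ has the same meaning for each. Finally,
\begin{equation}\label{voleq}
\rho\geq t/c\qquad\text{and}\qquad\mathrm{vol}_h\{\ell\leq\rho\leq2\ell\}\leq c\quad\text{for all }\ell>0 .
\end{equation}

\subsection{A small primitive}

\begin{prop}\label{primprop}
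For small $t$ there is a smooth 2-form $\beta$ on $X_t$ with
\[
\d\beta=f^*\varphi\qquad\text{and}\qquad\beta=\OO\big(s^{3+\kappa}\min\{\rho/s,\,s/\rho\}^\kappa\big).
\]
\end{prop}

\begin{proof}
On $\{\rho\leq3s\}$ put
\[
\beta_\inn=f^*\eta-f_\inn^*\eta_0=f^*(\eta-\eta_0)+(f^*\eta_0-f_\inn^*\eta_0).
\]
Since $A$ is coassociative, $f_\inn^*\eta_0$ is closed, so $\d\beta_\inn=f^*\varphi$. The first term on the right is $\OO(\rho^4)$ by \eq{etaeq}. The second is supported in the neck. It is $\OO(s^{3+\kappa})$ by Lemma \ref{necklem}, because $f^*\eta_0$ is a homogeneous cubic in $(f,\d f)$. Thus $\beta_\inn=\OO(\rho^{3+\kappa})$.

On $\{\rho\geq2s\}$ put $\beta_\out=q(\gamma_t)$, with $q$ computed on $\hat N$. Since $\hat N$ is coassociative and $\gamma_t$ is closed, \eq{expandeq} gives $\d\beta_\out=f^*\varphi$. By Lemma \ref{qlem}(a), \eq{gammaeq}, the inequality $2-2\lambda\geq3+\kappa$ and \eq{seq},
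\[
\beta_\out=\OO\big(\rho^3(t/\rho)^{2-2\lambda}\big)=\OO(t^{3+\kappa}\rho^{-\kappa})=\OO\big(s^{3+\kappa}(s/\rho)^\kappa\big).
\]

Both forms satisfy the required estimate, and it remains to patch them. On $[2s,3s]\times\Sigma$ their difference $\zeta=\beta_\out-\beta_\inn$ is closed and $\OO(s^{3+\kappa})$. We claim that it is exact. Applying \eq{cartaneq} on $\hat N$ with $\omega=\eta$ gives $\beta_\out=f^*\eta-\Phi_N^*\eta-\gamma_t-\d K\eta$. So in $H^2(\Sigma;\R)$,
\[
[\zeta]=t^3[\Phi_A^*\eta_0]-[\Phi_N^*\eta]-\sum_it^{1-\lambda_i}[\Phi_N^*\alpha_N^i].
\]
The closed forms $\Phi_N^*\eta=\OO(r^3)$ and $\Phi_N^*\alpha_N^i=\OO(r^{\lambda_i+2})$ are defined for all small $r$. Letting $r\to0$ shows that their periods vanish, except possibly for a term with $\lambda_i=-2$, whose coefficient is $t^3$. Hence $[\zeta]=t^3\Theta$ for a class $\Theta$ independent of $t$. But the periods of $\zeta$ are $O(s^{3+\kappa})=o(t^3)$. So $\Theta=0$, which proves the claim.

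In the coordinate $u=\log r$ the overlap is a cylinder of fixed length. With $G_\Sigma$ the Green operator of $\Sigma$, the 1-form
\[
\xi=\d_\Sigma^*G_\Sigma\big(\zeta|_{\{2s\}\times\Sigma}\big)+\int_{\log2s}^u\partial_u\lrcorner\zeta\ \d u'
\]
satisfies $\d\xi=\zeta$ and $\xi=\OO(s^{3+\kappa})$. Take $\beta=\beta_\inn+\d\big(\psi(r/s-1)\,\xi\big)$ on the overlap, $\beta=\beta_\inn$ where $\rho\leq2s$, and $\beta=\beta_\out$ where $\rho\geq3s$.
\end{proof}

\section{Desingularization: analysis}

In $\S$\ref{linsec} and $\S$\ref{contrsec}, $(X,f,\rho)$ ranges over any uniform family of closed 4-manifolds, and constants depend only on the family.

\subsection{The linear equation}\label{linsec}

For an $L^2$ 2-form $\beta$ on $X$ whose weak derivative $\d\beta$ lies in $C^{0,1/2}$, put
\[
\|\beta\|_*=\|\beta\|_{L^2}+\|\d\beta\|_{C^{0,1/2}}.
\]

\begin{prop}\label{linprop}
There is a linear map $P$ from such forms to self-dual 2-forms, with
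\[
\d P\beta=\d\beta\qquad\text{and}\qquad\|P\beta\|_{C^{1,1/2}}\leq c_1\|\beta\|_*.
\]
\end{prop}

\begin{proof}
Let $\beta_1$ be the $L^2$ projection of $\beta$ onto the orthogonal complement of the weakly closed 2-forms. Then $\d\beta_1=\d\beta$ and $\|\beta_1\|_{L^2}\leq\|\beta\|_{L^2}$. Also $\d^*\beta_1=0$, since $\beta_1$ is orthogonal to exact forms. Applying (E1) in each chart gives $\|\beta_1\|_{C^{1,1/2}}\leq c\|\beta\|_*$. As $*\beta_1$ is closed, we may take $P\beta=\beta_1+*\beta_1$.
\end{proof}

\subsection{The contraction map}\label{contrsec}

\begin{thm}\label{pertthm}
There is $\epsilon_0>0$ with the following property. Let $m=\|\rho^{-3}\|_{L^2}$, and suppose that $f^*\varphi=\d\beta$ with $m\|\beta\|_*\leq\epsilon_0$. Then there is a smooth self-dual 2-form $\alpha$ with $\|\alpha\|_{C^{1,1/2}}\leq2c_1\|\beta\|_*$ such that $f_\alpha$ is a coassociative immersion.
\end{thm}

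\begin{proof}
Each chart has volume bounded below, and $\rho$ varies on it by a bounded factor. Hence $\sup\rho^{-3}\leq cm$. Let $\mathcal B$ be the closed ball of radius $2c_1\|\beta\|_*$ in $C^{1,1/2}(\Lambda^2_+T^*X)$. If $\epsilon_0$ is small, Lemma \ref{qlem}(b) applies on $\mathcal B$. Taking the $L^2$ norm of its first inequality and adding the second, we get
\[
\|q(\alpha)-q(\alpha')\|_*\leq c\,m\,\|\beta\|_*\,\|\alpha-\alpha'\|_{C^{1,1/2}}\qquad\text{for }\alpha,\alpha'\in\mathcal B.
\]
So for small $\epsilon_0$ the map
\[
\alpha\mapsto-P\big(\beta+q(\alpha)\big)
\]
has Lipschitz constant at most $\frac12$ on $\mathcal B$. It sends $0$ to a form of norm at most $c_1\|\beta\|_*$, so it preserves $\mathcal B$ and has a fixed point $\alpha$. Then $\d\alpha=-\d\beta-\d q(\alpha)$, and $f_\alpha^*\varphi=0$ by \eq{expandeq}. Since $\rho^{-3}\|\alpha\|_{C^{1,1/2}}\leq c\epsilon_0$, the map $f_\alpha$ is an immersion.

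For smoothness, note that $(\alpha,0)$ solves the first order system $f_\alpha^*\varphi+*\d\phi=0$ for a self-dual form $\alpha$ and a function $\phi$. By \eq{Geq}, its symbol at this solution is within $c\epsilon_0$ of that of the elliptic operator $(\alpha,\phi)\mapsto\d\alpha+*\d\phi$. So (E2) applies.
\end{proof}

\subsection{The smoothings}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $(X_t,f,\rho)$ and $\beta$ from $\S$3. Summing over the dyadic regions in \eq{voleq} gives geometric series, and hence
\[
m\leq c\,t^{-3}\qquad\text{and}\qquad\|\beta\|_*\leq c\,s^{3+\kappa}.
\]
By \eq{seq}, $m\|\beta\|_*\leq c(t/s)^\kappa\to0$. So for all small $t$, Theorem \ref{pertthm} provides a smooth coassociative immersion $F_t=f_\alpha:X_t\to M$. Set $N(t)=F_t(X_t)$.

Since $\rho^{-3}\|\alpha\|_{C^{1,1/2}}\to0$ uniformly, $F_t$ differs by $o(\rho)$ in $C^1$ from $f$, and therefore from the inclusions of $tA$ and $\hat N$ on the two pieces. It follows that $t+\dist(F_t(x),z)$ is uniformly comparable to $\rho(x)$, and that the following limits hold in $C^1$ on compact sets as $t\to0$:
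\begin{itemize}
\item[(i)] $t^{-1}F_t$ tends to the inclusion of $A$;
\item[(ii)] $F_t$ tends to the inclusion of $\hat N$;
\item[(iii)] $\ell^{-1}F_t\circ\delta_\ell$ tends to the inclusion of $C$, whenever $\ell\to0$ and $t/\ell\to0$.
\end{itemize}

We check that $F_t$ is injective for small $t$. Otherwise there are $t_n\to0$ and $x_n\neq x_n'$ with $F_{t_n}(x_n)=F_{t_n}(x_n')$. Then $\ell_n=\rho(x_n)$ is comparable to $\rho(x_n')$. Along a subsequence, either $\ell_n/t_n$ is bounded, or $\ell_n$ is bounded below, or $\ell_n\to0$ and $t_n/\ell_n\to0$. Accordingly, both points lie in a fixed compact domain of $A$, of $\hat N$, or (after dilation) of $C$. On that domain the maps in (i), (ii) or (iii) converge in $C^1$ to an embedding, so they are eventually injective. This is a contradiction.

Thus $N(t)$ is embedded and diffeomorphic to $X_t$, and (i) and (ii) are the asserted local limits. Finally, by \eq{voleq}, $F_t(\{\rho\leq\ell\})$ has $g$-volume at most $c\ell^4$, and the same is true of $\{\rho_N\leq\ell\}\subseteq\hat N$. Applying (ii) on $\{\rho\geq\ell\}$ and then letting $\ell\to0$ shows that $N(t)\to N$ as currents.
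\end{proof}

\begin{remark}
The proof shows where the bound on $\lambda$ comes from. The quadratic term $q(\gamma_t)$ is $\OO\big(t^3(t/\rho)^{-1-2\lambda}\big)$, while Theorem \ref{pertthm} needs a primitive that is small compared with $m^{-1}$, which is of order $t^3$. The first bound meets this requirement on $\rho\gg t$ precisely when $\lambda<-\frac12$.
\end{remark}

\end{document}
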